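\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\DoF}{\mathsf{DoF}_{\mathrm{sum}}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}
\title{Degrees of Freedom of the X-Channel with Delayed CSIT\\ and Any Number of Transmitters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sum degrees of freedom (DoF) of the X-channel with $K$ transmitters, two receivers, $N$ antennas per node, and delayed channel state information at the transmitters (delayed CSIT). The result holds for every $K$ and $N$ and places no restriction on the codes. The sum DoF is $2N/(2-\theta_K)$, where $\theta_K=(K-1)\prod_{j=1}^{K-1}j^2/(j^2+j+1)$. For single-antenna nodes and $K=2,3,4,\ldots$ it equals $\frac65,\frac{21}{17},\frac{91}{73},\ldots$, and it increases to $2/\big(2-\pi/\cosh(\pi\sqrt3/2)\big)\approx1.2593$. Thus every additional transmitter helps, but no number of separate transmitters approaches the $\frac43$ DoF of one transmitter with two antennas. The converse rests on a sharp bound on the ratio of the entropies at the two receivers, valid for nonlinear codes. The matching strategy is linear. It shortens the sums overheard by the unintended receiver, one transmitter at a time, until a single transmitter can reproduce each of them. We also find the optimal trade-off between the two receivers for arbitrary message sets, which covers the two-cell uplink with any number of users per cell.
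\end{abstract}

\section{Introduction}
In a fast fading network, channel state information often reaches the transmitters only after the channel has changed. Maddah-Ali and Tse~\cite{MAT} showed that such delayed CSIT still increases the degrees of freedom (DoF) of a broadcast channel. The transmitter reconstructs what one receiver has overheard and resends it in a form that serves several receivers at once. With two receivers of $N$ antennas each and at least $2N$ transmit antennas, the optimal sum DoF is $\frac43N$~\cite{MAT,VV}.

When the transmit antennas belong to different nodes, an overheard signal is a sum of terms that no single node can reconstruct. The X-channel, in which every transmitter has a message for every receiver, is the basic model for this difficulty. For two transmitters and two receivers with one antenna each, Maleki, Jafar and Shamai~\cite{MJS} achieved $\frac87$ DoF, and Ghasemi, Motahari and Khandani~\cite{GMK} achieved $\frac65$. Larger values were obtained in~\cite{GMK,AGK} for networks with more receivers. Related work treats two-cell uplinks~\cite{Shin} and feedback that arrives within the coherence time~\cite{LTH}.

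Matching converses for the two-transmitter channel were developed for linear codes. Lashgari, Avestimehr and Suh~\cite{LAS} proved that the ranks of the signals at the two receivers differ by a factor of at most $\frac32$. They deduced that $\frac65$ is the linear sum DoF and conjectured that it is optimal among all codes. Kao and Avestimehr~\cite{KA} extended the rank-ratio inequality to two transmitters with any numbers of antennas, and used it to study the loss caused by distributing the transmitters. The achievability side of that problem was revisited in~\cite{BAK}.

These results leave open how large the loss from distributed transmitters really is. Nonlinear codes might reduce it. So might additional transmitters: with instantaneous CSIT, $K$ single-antenna transmitters and two receivers have $2K/(K+1)$ DoF~\cite{CJ}, which tends to the fully cooperative value $2$. With delayed CSIT, the best bounds we know of for $K\ge3$ are $\frac65$, obtained by using only two transmitters, and $\frac43$, obtained by letting all of them cooperate.

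In this paper we settle both points when all nodes have the same number of antennas. Our first result is the exact sum DoF for every $K$, over all codes. For $K=2$ it is the value conjectured in~\cite{LAS}. For every $K\ge3$ it lies strictly between the two bounds above, so both a new strategy and a new converse are needed. Our second result is the optimal trade-off between the two receivers when each is served by an arbitrary subset of the transmitters.

The converse has two parts. The first replaces the rank arguments of~\cite{LAS,KA} by a decoding lemma for arbitrary inputs. In each time slot there is a power level above which a receiver can decode all the inputs, and below which its observation has full entropy. The second part applies this lemma after revealing the messages of a subset of the transmitters, once for every subset. Its main step bounds the inputs of the revealed transmitters through the dependence that the observation creates between pairs of messages. An explicit positive combination of the resulting inequalities gives the sharp entropy ratio.

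The strategy has the three phases of~\cite{GMK,KA}, but its first two phases are new for $K\ge3$. They use one time slot to turn $\ell$ overheard sums of $\ell$ terms into $\ell$ sums of $\ell-1$ terms. This mirrors the scheme of~\cite{MAT}, which adds one interested receiver at a time. It is also related to the multi-phase interference nulling of~\cite{AGK}, whose X-channel scheme has two transmitters.

Section~\ref{sec:main} gives the model, the results and the core lemma. Section~\ref{sec:conv} proves the converse, with supporting steps in the appendices, and Section~\ref{sec:scheme} presents the strategy. Section~\ref{sec:loss} evaluates the loss due to distributed transmitters. Section~\ref{sec:region} proves the second result, and Section~\ref{sec:end} concludes. Logarithms are in base $2$, and $[K]=\{1,\ldots,K\}$. We write $\LL^d$ for the set of vectors in $\mathbb C^d$ with integer real and imaginary parts. The floor $\lfloor\cdot\rfloor$ acts on each real and imaginary part, and $\|\cdot\|_\infty$ is the largest absolute value of these parts. The letter $c$ denotes a constant that depends only on $K$, $N$ and the fading distribution, and that may change from line to line.

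\section{Problem Statement and Main Result}\label{sec:main}

There are $K$ transmitters and two receivers, each with $N$ antennas. At time $t$, Receiver $i\in\{1,2\}$ observes
\begin{equation}
y_i[t]=\sum_{k=1}^K G_{ik}[t]\,x_k[t]+z_i[t],
\end{equation}
where $x_k[t]\in\mathbb C^N$ is the input of Transmitter $k$ and $z_i[t]\sim\mathcal{CN}(0,I_N)$ is white noise. The entries of the $N\times N$ matrices $G_{ik}[t]$ are i.i.d.\ across antennas, links and time. They have a bounded density and a finite second moment, as in Rayleigh fading. Let $G_i[t]=[G_{i1}[t]\ \cdots\ G_{iK}[t]]$, and let $\cG^t$ denote all channel matrices up to time $t$.

Transmitter $k$ has a message $W_{ik}$ of rate $R_{ik}$ for Receiver $i$. The messages are independent and uniform. In a code of blocklength $T$, the input $x_k[t]$ is an arbitrary measurable function of $(W_{1k},W_{2k},\cG^{t-1})$, subject to
\begin{equation}\label{eq:power}
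\frac1T\sum_{t=1}^T\E\|x_k[t]\|^2\le P .
\end{equation}
Receiver $i$ decodes $W_i=(W_{ik})_{k\in[K]}$ from $y_i^T=(y_i[1],\ldots,y_i[T])$ and $\cG^T$. Rates are achievable if the average error probability can be made to vanish as $T\to\infty$. Put $R_i=\sum_kR_{ik}$.

\begin{definition}
A pair $(d_1,d_2)$ is achievable if there are achievable rates, one choice for each $P$, with $R_i/\log P\to d_i$ as $P\to\infty$. The sum DoF is $\DoF=\lim_{P\to\infty}C_{\rm sum}(P)/\log P$, where $C_{\rm sum}(P)$ is the supremum of the achievable $R_1+R_2$.
\end{definition}

The results are stated in terms of
\begin{equation}\label{eq:theta}
\theta_K=(K-1)\prod_{j=1}^{K-1}\frac{j^2}{j^2+j+1},\qquad \Gamma_K=\frac1{1-\theta_K}.
\end{equation}

\begin{theorem}\label{thm:sum}
For all $K\ge1$ and $N\ge1$, the X-channel with $K$ transmitters, two receivers and delayed CSIT has
\begin{equation}\label{eq:sum}
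\DoF=\frac{2N}{2-\theta_K}.
\end{equation}
This value is achieved by linear precoding, and every code obeys $R_1+R_2\le \DoF\log P+O(\log\log P)$.
\end{theorem}

The converse follows from the next lemma, which is proved in Section~\ref{sec:ratio}. It makes no assumption about decodability.

\begin{lemma}[Maximum Entropy-Ratio]\label{lem:ratio}
Let $w=(w_1,\ldots,w_K)$ be finite-valued and let $U$ be any random variable. Suppose that $w_1,\ldots,w_K$, $U$, the channel and the noise are mutually independent. Suppose also that each $x_k[t]$ is a function of $(w_k,U,\cG^{t-1})$ and that \eqref{eq:power} holds with $P\ge4$. Then
\begin{equation}\label{eq:ratio}
I(w;y_1^T\mid U,\cG^T)\le\Gamma_K\,I(w;y_2^T\mid U,\cG^T)+cT\log\log P .
\end{equation}
\end{lemma}

\begin{remark}
We have $\Gamma_2=\frac32$, so for $K=2$ the lemma is the entropy form of the rank-ratio inequality of~\cite{LAS}, and of that of~\cite{KA} for equal antenna numbers. The next values are $\Gamma_3=\frac{21}{13}$ and $\Gamma_4=\frac{91}{55}$. No smaller constant is possible, since it would contradict the achievability of \eqref{eq:sum}.
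\end{remark}

The second result allows each receiver to be served by only some of the transmitters.

\begin{theorem}\label{thm:region}
Suppose that the transmitters with a message for Receiver $i$ form a set $\cK_i\subseteq[K]$ of size $K_i\ge1$. The sets $\cK_1$ and $\cK_2$ may overlap in any way. A pair $(d_1,d_2)$ of nonnegative numbers is achievable if and only if
\begin{equation}\label{eq:region}
\frac{d_1}{\Gamma_{K_1}}+d_2\le N,\qquad d_1+\frac{d_2}{\Gamma_{K_2}}\le N .
\end{equation}
\end{theorem}

Disjoint sets $\cK_1$ and $\cK_2$ describe a two-cell uplink. With $K$ users in each cell, its sum DoF is therefore also \eqref{eq:sum}.

\section{Converse for Theorem~\ref{thm:sum}}\label{sec:conv}

We first deduce the converse from Lemma~\ref{lem:ratio}. Take a sequence of codes with vanishing error probability. Fano's inequality and the independence of the messages give, with $\epsilon_T\to0$,
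\begin{align}
T(R_1-\epsilon_T)&\le I(W_1;y_1^T\mid W_2,\cG^T),\label{eq:fano1}\\
T(R_2-\epsilon_T)&\le I(W_1,W_2;y_2^T\mid\cG^T)-I(W_1;y_2^T\mid W_2,\cG^T)\nonumber\\
&\le TN\log P+cT-I(W_1;y_2^T\mid W_2,\cG^T).\label{eq:fano2}
\end{align}
The last step is the Gaussian maximum entropy bound. Apply Lemma~\ref{lem:ratio} with $w_k=W_{1k}$ and $U=W_2$. Dividing \eqref{eq:fano1} by $\Gamma_K$, adding \eqref{eq:fano2} and letting $T\to\infty$, we obtain
\begin{equation}\label{eq:weighted}
(1-\theta_K)R_1+R_2\le N\log P+c\log\log P .
\end{equation}
The same bound holds with the receivers exchanged. The sum of the two bounds is the converse in Theorem~\ref{thm:sum}.

\subsection{Proof of Lemma~\ref{lem:ratio}}\label{sec:ratio}

In this subsection every entropy and mutual information is conditioned on $(U,\cG^T)$, and we omit this from the notation. The $w_k$ remain independent under this conditioning. We write $A\lesssim B$ for $A\le B+cT\log\log P$, and $w_\cD=(w_k)_{k\in\cD}$.

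We use two standard bounds for a random vector $v\in\LL^d$ with $d\le KN$. The first is the maximum entropy bound
\begin{equation}\label{eq:maxent}
H(v)\le d\log(1+\E\|v\|^2)+c .
\end{equation}
For the second, suppose that $A$ determines a point $\hat v$ and a radius $r\ge1$ with $\|v-\hat v\|\le r$. Counting lattice points gives
\begin{equation}\label{eq:count}
H(v\mid A)\le 2d\,\E\log r+c .
\end{equation}

Let $\bar x_k[t]=\lfloor x_k[t]\rfloor$, let $\bar x[t]\in\LL^{KN}$ stack these vectors, and put $\bar y_i[t]=\lfloor G_i[t]\bar x[t]\rfloor$. Write $Y_i=\bar y_i^T$. A standard argument, given in Appendix~\ref{app:disc}, shows that
\begin{equation}\label{eq:disc}
|I(w;y_i^T)-H(Y_i)|\le cT .
\end{equation}
It therefore suffices to prove $H(Y_1)\lesssim\Gamma_KH(Y_2)$.

\subsubsection*{Step 1: What Receiver 2 can decode}
For linear codes, the arguments of~\cite{LAS,KA} single out the time slots in which the rank at Receiver~2 does not grow fully, because the inputs in those slots can be decoded. The next lemma is a substitute for arbitrary codes. It is proved in Appendix~\ref{app:decode}, and it is the only place where the delay of the CSIT is essential.

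\begin{lemma}\label{lem:decode}
There are nonnegative integers $s_\cD[t]$, for $\cD\subseteq[K]$ and $t\le T$, which are functions of $(w,U,\cG^{t-1})$ and have the following properties. Let $S$ be the collection of all of them, and define the coarse inputs
\[
v_k^\cD[t]=\big\lfloor2^{-s_\cD[t]}\,\bar x_k[t]\big\rfloor,\qquad v_k^\cD=(v_k^\cD[t])_{t\le T}.
\]
Then, for every $\cD$,
\begin{align}
H(S)&\lesssim0,\label{eq:S}\\
2N\sum_{t=1}^T\E\,s_\cD[t]&\lesssim H(Y_2\mid w_\cD),\label{eq:fine}\\
H(v_1^\cD,\ldots,v_K^\cD\mid Y_2,w_\cD,S)&\lesssim0 .\label{eq:coarse}
\end{align}
\end{lemma}

The vector $v_k^\cD$ is a function of $(w_k,S)$. Adding or removing $S$ as a condition changes a mutual information by at most $H(S)$, so by \eqref{eq:S} we may do this freely under $\lesssim$.

The coarse inputs and $S$ locate $\bar y_1[t]$ within a ball of radius $c\,2^{s_\cD[t]}(1+\|G_1[t]\|)$. By \eqref{eq:count} and \eqref{eq:fine}, the entropy of $Y_1$ given these variables is $\lesssim H(Y_2\mid w_\cD)$. Hence, for every $\cD\subseteq[K]$,
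\begin{equation}\label{eq:rx1}
H(Y_1)\lesssim H(Y_2\mid w_\cD)+\sum_{k=1}^KH(v_k^\cD\mid S).
\end{equation}

\subsubsection*{Step 2: The entropy of the coarse inputs}
For $k\notin\cD$ define
\[
J(k,\cD)=I(w_k;Y_2,w_\cD)=H(Y_2\mid w_\cD)-H(Y_2\mid w_{\cD\cup\{k\}}).
\]
The two expressions agree because the $w_k$ are independent.

\begin{lemma}\label{lem:pair}
If $k\notin\cD$, then
\begin{equation}\label{eq:out}
H(v_k^\cD\mid S)\lesssim J(k,\cD).
\end{equation}
If $k\in\cD$ and $\cE=\cD\setminus\{k\}$, then
\begin{equation}\label{eq:in}
H(v_k^\cD\mid S)\lesssim J(k,\cE)+\sum_{m\notin\cD}\big[J(k,\cE\cup\{m\})-J(k,\cE)\big].
\end{equation}
\end{lemma}

\begin{IEEEproof}
We drop the superscript $\cD$. For $k\notin\cD$, \eqref{eq:coarse} gives
\[
H(v_k\mid S)\lesssim I(v_k;Y_2,w_\cD\mid S)\le I(w_k;Y_2,w_\cD\mid S)\lesssim J(k,\cD).
\]

Now let $k\in\cD$ and put $V=(v_m)_{m\notin\cD}$. From $(Y_2,w_\cE,V,S)$ one can compute, in each slot and with $s=s_\cD[t]$,
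\[
\hat v_k[t]=2^{-s}G_{2k}[t]^{-1}\Big(\bar y_2[t]-\sum_{m\in\cE}G_{2m}[t]\bar x_m[t]-\sum_{m\notin\cD}G_{2m}[t]\,2^sv_m[t]\Big).
\]
This point is within $c(1+\|G_{2k}[t]^{-1}\|)(1+\|G_2[t]\|)$ of $v_k[t]$. The logarithm of this radius has finite mean (Appendix~\ref{app:disc}). So \eqref{eq:count} gives $H(v_k\mid Y_2,w_\cE,V,S)\le cT$, and therefore
\begin{equation}\label{eq:in1}
H(v_k\mid S)\lesssim I(w_k;Y_2,w_\cE,V\mid S)\lesssim J(k,\cE)+\sum_{m\notin\cD}H(v_m\mid Y_2,w_\cE,S).
\end{equation}
Fix $m\notin\cD$. The vector $v_m$ is a function of $(w_m,S)$. By \eqref{eq:coarse} it is also nearly determined by $(Y_2,w_\cE,w_k,S)$. Hence
\begin{align*}
H(v_m\mid Y_2,w_\cE,S)&\lesssim I(v_m;w_k\mid Y_2,w_\cE,S)\le I(w_m;w_k\mid Y_2,w_\cE,S)\\
&\lesssim I(w_m;w_k\mid Y_2,w_\cE)=J(k,\cE\cup\{m\})-J(k,\cE).
\end{align*}
Substituting this in \eqref{eq:in1} proves \eqref{eq:in}.
\end{IEEEproof}

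\subsubsection*{Step 3: Combining the bounds}
For $0\le\ell\le K$, let $a_\ell$ be the average of $H(Y_2\mid w_\cD)$ over the sets $\cD$ of size $K-\ell$. Thus $a_0=0$ and $a_K=H(Y_2)$. Put $\Delta_\ell=a_\ell-a_{\ell-1}$. This is the average of $J(k,\cD)$ over the pairs with $|\cD|=K-\ell$ and $k\notin\cD$.

Insert Lemma~\ref{lem:pair} in \eqref{eq:rx1} and average over $|\cD|=K-\ell$. The $\ell$ transmitters outside $\cD$ contribute $\Delta_\ell$ each. The $K-\ell$ transmitters in $\cD$ contribute $\Delta_{\ell+1}+\ell(\Delta_\ell-\Delta_{\ell+1})$ each. We obtain
\begin{equation}\label{eq:family}
H(Y_1)\lesssim a_\ell+\ell(K-\ell+1)\Delta_\ell-(K-\ell)(\ell-1)\Delta_{\ell+1},\qquad0\le\ell\le K,
\end{equation}
where the undefined quantities $\Delta_0$ and $\Delta_{K+1}$ have coefficient zero.

Define
\begin{equation}\label{eq:Pi}
\Pi_k=\prod_{j=1}^{k-1}\frac{j^2+j+1}{j(j+1)},\qquad\text{so that}\qquad\theta_K=\frac{1-1/K}{\Pi_K}.
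\end{equation}
The following claim is proved in Appendix~\ref{app:weights} by an explicit formula.

\begin{claim}\label{cl:weights}
There are numbers $1=\rho_2\le\rho_3\le\cdots\le\rho_{K+1}=\Pi_K$ such that, with $\lambda_1=0$ and $\lambda_j=\rho_{j+1}-\rho_j$ for $2\le j\le K$,
\begin{equation}\label{eq:weights}
(K-j+1)\big[j\lambda_j-(j-2)\lambda_{j-1}\big]=\rho_j,\qquad2\le j\le K .
\end{equation}
\end{claim}

Set $\lambda_0=1/K$. Multiply \eqref{eq:family} by $\lambda_\ell\ge0$, sum over $\ell$, and write $a_\ell=\Delta_1+\cdots+\Delta_\ell$. On the right, the coefficient of $\Delta_j$ for $j\ge2$ is
\[
(\Pi_K-\rho_j)+(K-j+1)\big[j\lambda_j-(j-2)\lambda_{j-1}\big]=\Pi_K .
\]
The coefficient of $\Delta_1$ is $(\Pi_K-1)+K\lambda_0=\Pi_K$. The weights sum to $\Pi_K-1+1/K=(1-\theta_K)\Pi_K$. Therefore
\[
(1-\theta_K)\Pi_K\,H(Y_1)\lesssim\Pi_K\,H(Y_2),
\]
which with \eqref{eq:disc} proves Lemma~\ref{lem:ratio}.\hfill$\blacksquare$

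\begin{example*}[$K=3$]
For $\ell=0,2,3$, the right side of \eqref{eq:family} is $3\Delta_1$, $\Delta_1+5\Delta_2-\Delta_3$ and $\Delta_1+\Delta_2+4\Delta_3$. The weights $\frac13,\frac14,\frac12$ give $\frac{13}{12}H(Y_1)\lesssim\frac74H(Y_2)$, which is the ratio $\frac{21}{13}$.
\end{example*}

\section{Transmission Strategy}\label{sec:scheme}

For $K=1$, \eqref{eq:sum} equals $N$ and time sharing achieves it. Let $K\ge2$. We describe the strategy in Section~\ref{sec:desc} and prove that it achieves \eqref{eq:sum} in Section~\ref{sec:ach}. Noise and power scaling are ignored until the end. A \emph{symbol} is a vector in $\mathbb C^N$. All the $N\times N$ channel matrices are almost surely invertible.

\subsection{General Description}\label{sec:desc}

Phase~1 carries symbols for Receiver~1, and Phase~2 carries symbols for Receiver~2. Phase~3 serves both receivers at once. Phase~2 is Phase~1 with the receivers exchanged, so we describe only Phases~1 and~3.

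\begin{definition}
A \emph{sum on} $\cA\subseteq[K]$ is a family of \emph{terms} $(v_k)_{k\in\cA}$ in $\mathbb C^N$ with two properties. Each $v_k$ is a linear function of the symbols of Transmitter $k$, with coefficients determined by past channel matrices. Receiver~2 can compute the total $\sum_{k\in\cA}v_k$ linearly from its past observations. A sum with only one term is a \emph{singleton}.
\end{definition}

A singleton is known both to one transmitter and to Receiver~2, so it can be resent without harming Receiver~2. The purpose of Phase~1 is to produce many singletons that are new to Receiver~1.

\subsubsection*{\bf Phase 1, opening rounds}
A round lasts $K$ slots, indexed by $r=1,\ldots,K$. Transmitter $K$ repeats one symbol $u$, and each Transmitter $k<K$ sends a new symbol $u_k[r]$ in slot $r$. The round thus carries $K^2-K+1$ symbols. For $r=2,\ldots,K$, Receiver~2 removes $u$ by forming $G_{2K}[r]^{-1}y_2[r]-G_{2K}[1]^{-1}y_2[1]$. This gives $K-1$ sums on $[K-1]$, with terms
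\begin{equation}\label{eq:open}
G_{2K}[r]^{-1}G_{2k}[r]\,u_k[r]-G_{2K}[1]^{-1}G_{2k}[1]\,u_k[1],\qquad k<K .
\end{equation}
For $K=2$ these are already singletons, and we recover the scheme of~\cite{GMK}.

\subsubsection*{\bf Phase 1, shortening steps}
Let $|\cA|=\ell\ge2$. A \emph{step on} $\cA$ takes $\ell$ sums on $\cA$ and uses one slot $t$. Label the sums by the elements $m\in\cA$, and let $v_k^m$ be the term of Transmitter $k$ in the sum labeled $m$. Each Transmitter $k\in\cA$ sends $v_k^k$, so different transmitters send terms of different sums. The other transmitters are silent. For each $m\in\cA$, Receiver~2 can then compute
\begin{equation}\label{eq:step}
G_{2m}[t]\sum_{k\in\cA}v_k^m-y_2[t]=\sum_{k\in\cA\setminus\{m\}}\big(G_{2m}[t]\,v_k^m-G_{2k}[t]\,v_k^k\big).
\end{equation}
The contribution of Transmitter $m$ has canceled. With delayed CSIT, Transmitter $k$ can compute its own term on the right. So \eqref{eq:step} is a sum on $\cA\setminus\{m\}$, which we call an \emph{output} of the step. In addition, $y_2[t]$ is itself a sum on $\cA$, with terms $G_{2k}[t]v_k^k$. We call it the \emph{carried} sum.

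A \emph{batch on} $\cA$ consists of $\ell$ consecutive steps. The first step takes $\ell$ unused sums. Each later step takes the carried sum of the preceding step, under the label $\min\cA$, and $\ell-1$ unused sums. A batch therefore takes $\ell^2-\ell+1$ sums on $\cA$ and uses $\ell$ slots. It outputs $\ell$ sums on each of the $\ell$ sets $\cA\setminus\{m\}$.

Phase~1 begins with a number of opening rounds. It then runs batches on smaller and smaller sets until only singletons remain.

\subsubsection*{\bf Phase 3}
In each slot, one singleton from Phase~1 and one from Phase~2 are sent by the transmitters that hold them. If the same transmitter holds both, it sends their sum. Each receiver subtracts the singleton it already knows and recovers the other.

\begin{example*}[$K=3$, $N=1$]
An opening round carries $7$ symbols in $3$ slots and leaves Receiver~2 with two sums on $\{1,2\}$. Three rounds carry $21$ symbols in $9$ slots and leave six sums.

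Take two of them, $\alpha+\beta$ and $\alpha'+\beta'$, where Transmitter~1 holds $\alpha,\alpha'$ and Transmitter~2 holds $\beta,\beta'$. The transmitters send $\alpha$ and $\beta'$, and Receiver~2 observes $y=g_1\alpha+g_2\beta'$. It obtains the two singletons
\[
g_1(\alpha+\beta)-y=g_1\beta-g_2\beta',\qquad g_2(\alpha'+\beta')-y=g_2\alpha'-g_1\alpha .
\]
The next slot treats $y$ and a third sum in the same way. The six sums thus yield $8$ singletons in $4$ slots.

Phase~1 lasts $13$ slots, and the $8$ singletons supply the $21-13$ equations that Receiver~1 lacks. The three phases deliver $42$ symbols in $13+13+8=34$ slots, which is $\frac{21}{17}$ DoF.
\end{example*}

\subsection{Proof of Achievability of (\ref{eq:sum})}\label{sec:ach}

We first show that Receiver~1 can invert each round and each batch once it is given their outputs.

\begin{claim}\label{cl:invert}
The following hold almost surely.
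\begin{enumerate}
\item[(a)] The $K$ observations of Receiver~1 in an opening round, together with the terms \eqref{eq:open}, determine all symbols of the round.
\item[(b)] The $\ell$ observations of Receiver~1 in a batch, together with the terms of all its outputs, determine the terms of all $\ell^2-\ell+1$ input sums.
\end{enumerate}
\end{claim}

\begin{IEEEproof}
In each case we regard the unknowns as free variables. The given quantities are linear in them, so it suffices to show that the unknowns vanish when the given quantities do. Condition on the channel matrices of Receiver~2.

(a) If the terms \eqref{eq:open} vanish, then $\xi_k=G_{2K}[r]^{-1}G_{2k}[r]u_k[r]$ does not depend on $r$. Receiver~1 observes
\[
y_1[r]=\sum_{k<K}G_{1k}[r]\,G_{2k}[r]^{-1}G_{2K}[r]\,\xi_k+G_{1K}[r]\,u,\qquad r=1,\ldots,K .
\]
This is a square system in $(\xi_1,\ldots,\xi_{K-1},u)$. Each block of its matrix is a separate matrix $G_{1k}[r]$ times a fixed invertible matrix. The whole matrix therefore has a density and is almost surely invertible. So $y_1=0$ forces all symbols to vanish.

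(b) Index the steps by $r=1,\ldots,\ell$, and let $\xi_k[r]=G_{2k}[r]v_k^k[r]$ be the terms of the carried sum of step $r$. If the output terms in \eqref{eq:step} vanish, then
\begin{equation}\label{eq:prop}
v_k^m[r]=G_{2m}[r]^{-1}\xi_k[r]\qquad\text{for all }k,m\in\cA .
\end{equation}
For $r\ge2$ and $m_0=\min\cA$ we have $v_k^{m_0}[r]=\xi_k[r-1]$. Hence $\xi_k[r]=G_{2m_0}[r]\,\xi_k[r-1]$. It follows that $\xi_k[r]=C_r\xi_k[1]$, where $C_r$ is invertible, does not depend on $k$, and is determined by the channel of Receiver~2. Receiver~1 observes
\[
y_1[r]=\sum_{k\in\cA}G_{1k}[r]\,G_{2k}[r]^{-1}C_r\,\xi_k[1],\qquad r=1,\ldots,\ell .
\]
As in (a), this square system is almost surely invertible. So $y_1=0$ forces every $\xi_k[1]$ to vanish, and then \eqref{eq:prop} shows that all input terms vanish.
\end{IEEEproof}

Next we count slots and singletons. Put
\[
n_\ell=\prod_{j=1}^\ell(j^2-j+1).
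\]

\begin{claim}\label{cl:count}
Any $n_\ell$ sums on a set of size $\ell$ can be turned into $(\ell!)^2$ singletons in $\ell n_\ell-(\ell!)^2$ slots. Almost surely, the singletons and the observations of Receiver~1 in these slots determine all terms of the original sums.
\end{claim}

\begin{IEEEproof}
For $\ell=1$ there is nothing to do. For $\ell\ge2$, run $n_{\ell-1}$ batches. They take $n_\ell$ sums and output $\ell n_{\ell-1}$ sums on each of $\ell$ sets of size $\ell-1$. Apply the procedure for $\ell-1$ to each of these sets $\ell$ times. This gives $\ell^2((\ell-1)!)^2=(\ell!)^2$ singletons. The number of slots is
\[
\ell n_{\ell-1}+\ell^2\big[(\ell-1)n_{\ell-1}-((\ell-1)!)^2\big]=\ell n_\ell-(\ell!)^2 .
\]
By induction, Receiver~1 can find the output terms of all the batches. By Claim~\ref{cl:invert}(b), it can then find their input terms.
\end{IEEEproof}

Phase~1 consists of $n_{K-1}$ opening rounds, followed by $K-1$ runs of Claim~\ref{cl:count} on the set $[K-1]$. It carries $B_K$ symbols and produces $F_K$ singletons, where
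\begin{equation}\label{eq:BF}
B_K=(K^2-K+1)n_{K-1}=n_K,\qquad F_K=(K-1)\,((K-1)!)^2,\qquad\frac{F_K}{B_K}=\theta_K .
\end{equation}
Its duration is $Kn_{K-1}+(K-1)^2n_{K-1}-F_K=B_K-F_K$ slots. Phase~2 has the same length, and Phase~3 lasts $F_K$ slots.

After Phase~3, each receiver knows the singletons of its own phase. By Claims~\ref{cl:count} and~\ref{cl:invert}(a), it almost surely recovers its $B_K$ symbols. The number of scalar symbols delivered per slot is
\[
\frac{2NB_K}{2(B_K-F_K)+F_K}=\frac{2N}{2-\theta_K}.
\]

It remains to restore the power constraint and the noise. Let each scalar symbol have power $P$. In each slot, all transmitters scale their inputs by one common positive factor, chosen so that \eqref{eq:power} holds. This factor depends on past channel matrices but not on $P$, and the receivers undo it. The linear decoder then returns each scalar symbol free of interference, plus Gaussian noise. The noise variance $\sigma^2$ depends only on the channel and is almost surely finite. Coding each scalar stream across independent repetitions of the strategy achieves the rate $\E\log(1+P/\sigma^2)$. By Fatou's lemma this rate is at least $(1-o(1))\log P$. This completes the proof of Theorem~\ref{thm:sum}.\hfill$\blacksquare$

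\section{Loss of Sum DoF due to Distributed Transmitters}\label{sec:loss}

If $K\ge2$ transmitters share their messages, the network becomes a broadcast channel with sum DoF $\frac43N$~\cite{MAT,VV}. Table~\ref{tab:values} compares this with Theorem~\ref{thm:sum}.

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|}\hline
Number of transmitters $K$ & $2$ & $3$ & $4$ & $5$ & $\to\infty$\\\hline\hline
Maximum entropy-ratio $\Gamma_K$ & $3/2$ & $21/13$ & $91/55$ & $637/381$ & $1.7002$\\\hline
$\DoF/N$ from \eqref{eq:sum} & $6/5$ & $21/17$ & $91/73$ & $637/509$ & $1.2593$\\\hline\hline
Two-transmitter scheme of~\cite{GMK} & $6/5$ & $6/5$ & $6/5$ & $6/5$ & $6/5$\\\hline
Cooperating transmitters & $4/3$ & $4/3$ & $4/3$ & $4/3$ & $4/3$\\\hline
\end{tabular}\vspace{0.2cm}
\caption{Sum DoF per antenna with delayed CSIT, compared with the earlier lower and upper bounds.}\label{tab:values}
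\end{table}

From \eqref{eq:theta} we have $\theta_{K+1}/\theta_K=K^3/(K^3-1)$ for $K\ge2$. So every additional transmitter strictly increases the sum DoF.

To find the limit, take $x=\sqrt3/2$ in Euler's product $\cosh\pi x=\prod_{j\ge0}\big(1+x^2/(j+\frac12)^2\big)$. Together with Wallis's product, this gives
\[
\cosh\frac{\pi\sqrt3}2=\prod_{j\ge0}\frac{j^2+j+1}{(j+\frac12)^2}=4\Big(\lim_{K\to\infty}\Pi_K\Big)\prod_{j\ge1}\frac{j(j+1)}{(j+\frac12)^2}=\pi\lim_{K\to\infty}\Pi_K .
\]
By \eqref{eq:Pi},
\begin{equation}\label{eq:limit}
\lim_{K\to\infty}\DoF=\frac{2N}{2-\pi/\cosh(\pi\sqrt3/2)}\approx1.2593\,N<\frac43N .
\end{equation}

Removing transmit antennas cannot increase capacity. Hence \eqref{eq:limit} bounds the sum DoF of any number of transmitters that have at most $N$ antennas each, whatever codes they use. With delayed CSIT, the loss due to distributed transmitters is therefore permanent. With instantaneous CSIT it vanishes as $K$ grows~\cite{CJ}.

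\section{Proof of Theorem~\ref{thm:region}}\label{sec:region}

\subsection{Converse}
Inequalities \eqref{eq:fano1} and \eqref{eq:fano2} still hold. Given $(W_2,\cG^T)$, the inputs of the transmitters outside $\cK_1$ are known. Their contributions can be subtracted from $y_1^T$ and $y_2^T$ without changing $I(W_1;y_i^T\mid W_2,\cG^T)$.

Apply Lemma~\ref{lem:ratio} to the $K_1$ remaining transmitters. Take $w_k=W_{1k}$, and let $U$ consist of $W_2$ and all channel matrices of the transmitters outside $\cK_1$. This gives \eqref{eq:weighted} with $\theta_{K_1}$ in place of $\theta_K$, and hence the first bound in \eqref{eq:region}. The second follows by symmetry.

\subsection{Achievability}
The points $(N,0)$ and $(0,N)$ are achieved by using a single link. If $K_1=1$ or $K_2=1$, then \eqref{eq:region} reduces to $d_1+d_2\le N$, and time sharing suffices.

Otherwise the region has one more nonzero corner, at which both bounds are tight. Run Phase~1 with the transmitters in $\cK_1$ a total of $F_{K_2}$ times. Run Phase~2 with the transmitters in $\cK_2$ a total of $F_{K_1}$ times. Each phase then produces $F=F_{K_1}F_{K_2}$ singletons, and Phase~3 delivers them in $F$ slots. By \eqref{eq:BF}, Receiver $i$ obtains $b_i=F/\theta_{K_i}$ symbols, and the total duration is $b_1+b_2-F$. The resulting pair
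\[
d_i=\frac{Nb_i}{b_1+b_2-F},\qquad i=1,2,
\]
meets both bounds with equality, because $(1-\theta_{K_i})b_i=b_i-F$. Time sharing gives the rest of the region.\hfill$\blacksquare$

\section{Summary}\label{sec:end}
We found the exact sum DoF of the two-receiver X-channel with delayed CSIT, for any number of transmitters and any common number of antennas per node. We also found the trade-off between the two receivers for arbitrary message sets. Linear precoding is optimal among all codes. The sum DoF grows strictly with the number of transmitters, but its limit is strictly below the DoF of the associated broadcast channel. The converse and the strategy meet at the entropy ratio $\Gamma_K$. We have not treated unequal antenna numbers or more than two receivers.

\begin{thebibliography}{99}
\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.
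\bibitem{VV} C. S. Vaze and M. K. Varanasi, ``The degrees of freedom region of the two-user MIMO broadcast channel with delayed CSIT,'' in \emph{Proc. IEEE ISIT}, 2011.
\bibitem{MJS} H. Maleki, S. A. Jafar, and S. Shamai, ``Retrospective interference alignment over interference networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~6, no.~3, 2012.
\bibitem{GMK} A. Ghasemi, A. S. Motahari, and A. K. Khandani, ``On the degrees of freedom of X channel with delayed CSIT,'' in \emph{Proc. IEEE ISIT}, 2011.
\bibitem{AGK} M. J. Abdoli, A. Ghasemi, and A. K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' arXiv:1109.4314.
\bibitem{Shin} W. Shin, Y. Han, J. Lee, N. Lee, and R. W. Heath Jr., ``Retrospective interference alignment for two-cell uplink MIMO cellular networks with delayed CSIT,'' arXiv:1504.07547.
\bibitem{LTH} N. Lee, R. Tandon, and R. W. Heath Jr., ``Distributed space-time interference alignment with moderately-delayed CSIT,'' arXiv:1405.0032.
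\bibitem{LAS} S. Lashgari, A. S. Avestimehr, and C. Suh, ``Linear degrees of freedom of the X-channel with delayed CSIT,'' arXiv:1309.0799.
\bibitem{KA} D. T. H. Kao and A. S. Avestimehr, ``Linear degrees of freedom of the MIMO X-channel with delayed CSIT,'' arXiv:1405.1091.
\bibitem{BAK} A. Buzuverov, H. Al-Shatri, and A. Klein, ``On the achievable degrees of freedom of the MIMO X-channel with delayed CSIT,'' in \emph{Proc. IEEE ITW}, 2016.
\bibitem{CJ} V. R. Cadambe and S. A. Jafar, ``Degrees of freedom of wireless X networks,'' arXiv:0711.2824.
\bibitem{DJ} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~10, 2016.
\bibitem{Kau} R. Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, 1968.
\bibitem{FH} K. J. Falconer and J. D. Howroyd, ``Packing dimensions of projections and dimension profiles,'' \emph{Math. Proc. Cambridge Philos. Soc.}, vol.~121, 1997.
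\end{thebibliography}

\appendix
\subsection{Two Standard Estimates}\label{app:disc}

\subsubsection{Proof of \eqref{eq:disc}}
Discretizations of this kind are standard; see for example~\cite{DJ}. We keep the convention of conditioning on $(U,\cG^T)$, under which $Y_i$ is a function of $w$. The difference $e[t]=y_i[t]-\bar y_i[t]$ consists of the noise, a bounded vector, and $G_i[t]$ times a bounded vector. So $\E\|e[t]\|^2\le c$, and
\[
I(w;y_i^T)\le H(Y_i)+I(w;y_i^T\mid Y_i)=H(Y_i)+h(e^T\mid Y_i)-h(z_i^T)\le H(Y_i)+cT .
\]
In the other direction, $H(Y_i)\le I(w;y_i^T)+H(Y_i\mid y_i^T)$. The last term is at most $cT$, by \eqref{eq:maxent} applied to $\bar y_i[t]-\lfloor y_i[t]\rfloor$.

\subsubsection{Proof that $\E\log(1+\|G_{2k}[t]^{-1}\|)<\infty$}
Let $\delta_j$ be the distance from column $j$ of $G_{2k}[t]$ to the span of the other columns. Row $j$ of the inverse has norm $1/\delta_j$, so $\|G_{2k}[t]^{-1}\|\le\sum_j1/\delta_j$. Given the other columns, $\delta_j$ is the modulus of the inner product of column $j$ with a fixed unit vector. That vector has an entry of modulus at least $N^{-1/2}$, so the inner product has density at most $c$. Hence $\Pr(\delta_j\le r)\le cr^2$, which gives the claim. The mean of $\log(1+\|G_i[t]\|)$ is finite because the entries have a finite second moment.

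\subsection{Proof of Lemma~\ref{lem:decode}}\label{app:decode}

In this appendix all conditioning is written out. We begin with a single slot. The collision estimate below is the one behind Kaufman's proof of Marstrand's projection theorem~\cite{Kau} and the aligned image sets bound of Davoodi and Jafar~\cite{DJ}. Maximizing over scales is in the spirit of the dimension profiles of~\cite{FH}. We use the maximizing scale to obtain a decoding statement.

Let $q(j)=1/((j+1)(j+2))$ for $j\ge0$. These numbers sum to $1$.

\begin{claim}\label{cl:slot}
Let $x\in\LL^{KN}$ have a finitely supported distribution $\mu$. Let $G$ be independent of $x$ and distributed as $G_2[t]$, and put $y=\lfloor Gx\rfloor$. There is a nonnegative integer $s$, a function of $(\mu,x)$, such that with $v=\lfloor2^{-s}x\rfloor$ and $\eta=\E[-\log q(s)]$,
\begin{align}
2N\,\E s&\le H(y\mid G)+\eta+c,\label{eq:slot1}\\
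H(s,v\mid y,G)&\le2\eta+c .\label{eq:slot2}
\end{align}
The constant $c$ does not depend on $\mu$.
\end{claim}

\begin{IEEEproof}
For $x$ in the support of $\mu$, let $Q_j(x)=\{x':\|x'-x\|_\infty\le2^j\}$ and define
\[
\phi(x)=\max_{j\ge0}\frac{\mu(Q_j(x))\,2^{-2Nj}}{q(j)} .
\]
The maximum exists because the terms are positive and tend to $0$. Let $s=s(x)$ be the smallest maximizer.

Suppose that $x'\ne x$ and $\lfloor Gx'\rfloor=\lfloor Gx\rfloor$. Then all $N$ entries of $G(x'-x)$ have modulus less than $\sqrt2$. These entries are independent. Each has density at most $c\|x'-x\|_\infty^{-2}$, as one sees by conditioning on all columns of $G$ except the one that multiplies the largest entry of $x'-x$. So the collision has probability at most $c\|x'-x\|_\infty^{-2N}$.

Let $p_G(x)=\mu\{x':\lfloor Gx'\rfloor=\lfloor Gx\rfloor\}$. Group the points $x'$ by the smallest $j$ with $x'\in Q_j(x)$. This gives
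\[
\E_G\,p_G(x)\le c\sum_{j\ge0}\mu(Q_j(x))\,2^{-2Nj}\le c\,\phi(x)\sum_{j\ge0}q(j)=c\,\phi(x).
\]
Write $h_0=\E[-\log\mu(Q_s(x))]\ge0$. By Jensen's inequality,
\begin{equation}\label{eq:lower}
H(y\mid G)=\E[-\log p_G(x)]\ge\E[-\log\phi(x)]-c=h_0+2N\,\E s-\eta-c .
\end{equation}
This proves \eqref{eq:slot1}.

For $j\ge0$ and $\nu\in\LL^{KN}$, let $C_j(\nu)=\{x':\|\lfloor2^{-j}x'\rfloor-\nu\|_\infty\le1\}$. For each $j$, every point lies in exactly $3^{2KN}$ of these sets. Hence $q(j)3^{-2KN}\mu(C_j(\nu))$ is a probability distribution on the pairs $(j,\nu)$. Since $Q_s(x)\subseteq C_s(v)$, Gibbs' inequality gives
\begin{equation}\label{eq:upper}
H(s,v)\le h_0+\eta+c .
\end{equation}
Given $(s,v,G)$, the vector $y$ lies within $c\,2^s(1+\|G\|)$ of $2^sGv$. So \eqref{eq:count} gives $H(y\mid s,v,G)\le2N\,\E s+c$. Finally, $(s,v)$ is independent of $G$, and therefore
\[
H(s,v\mid y,G)=H(s,v)+H(y\mid s,v,G)-H(y\mid G)\le2\eta+c,
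\]
by \eqref{eq:lower} and \eqref{eq:upper}.
\end{IEEEproof}

Now fix $\cD$ and let $A_t=(U,\cG^{t-1},w_\cD,\bar y_2^{\,t-1})$. Given $A_t$, the vector $\bar x[t]$ takes finitely many values, because $w$ does. Since the CSIT is delayed, $G_2[t]$ is independent of $(A_t,\bar x[t])$. Apply Claim~\ref{cl:slot} to the conditional distribution of $\bar x[t]$ given $A_t$, and call the resulting integer $s_\cD[t]$. It is a measurable function of $(w,U,\cG^{t-1})$. Put $\eta_t=\E[-\log q(s_\cD[t])]$.

The matrix $G_1[t]$ and all later channel matrices are independent of $(A_t,\bar x[t],G_2[t])$. The chain rule therefore gives
\begin{equation}\label{eq:chain}
\sum_{t=1}^TH(\bar y_2[t]\mid A_t,G_2[t])=H(Y_2\mid w_\cD,U,\cG^T)\le cT\log P .
\end{equation}
The last inequality follows from \eqref{eq:maxent}, \eqref{eq:power} and the concavity of the logarithm.

We have $-\log q(j)\le j+2$. So \eqref{eq:slot1} implies $(2N-1)\E s\le H(y\mid G)+c$ for every $\mu$. Averaging over $A_t$ and using \eqref{eq:chain} yields $\sum_t\E s_\cD[t]\le cT\log P$. Jensen's inequality then gives
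\begin{equation}\label{eq:eta}
\sum_{t=1}^T\eta_t\le2T\log(2+c\log P)\le cT\log\log P .
\end{equation}

The three assertions now follow.
\begin{itemize}
\item By Gibbs' inequality, $H(s_\cD[t])\le\eta_t$. Summing over $t$ and over the $2^K$ sets $\cD$, and using \eqref{eq:eta}, gives \eqref{eq:S}.
\item Averaging \eqref{eq:slot1} over $A_t$, summing over $t$, and using \eqref{eq:chain} and \eqref{eq:eta}, gives \eqref{eq:fine}.
\item The variables $(Y_2,w_\cD,U,\cG^T)$ include $(A_t,\bar y_2[t],G_2[t])$ for every $t$. By subadditivity and \eqref{eq:slot2}, the entropy in \eqref{eq:coarse} is at most $\sum_t(2\eta_t+c)$. With \eqref{eq:eta}, this gives \eqref{eq:coarse}.\hfill$\blacksquare$
\end{itemize}

\subsection{Proof of Claim~\ref{cl:weights}}\label{app:weights}

For $K=1$, take $\rho_2=1$. Let $K\ge2$. Put $\gamma_0=1$ and $\gamma_k=\Pi_{k+1}-\Pi_k=\Pi_k/(k(k+1))$ for $k\ge1$. For $2\le j\le K+1$ define
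\[
e_k(j)=\binom{j-2}{k}\Big/\binom{K-1}{k},\qquad\rho_j=\sum_{k=0}^{K-1}\gamma_k\,e_k(j).
\]
Then $\rho_j$ is nondecreasing in $j$, $\rho_2=1$, and $\rho_{K+1}=\sum_{k=0}^{K-1}\gamma_k=\Pi_K$.

For a sequence $e$ and $2\le j\le K$, let
\[
(Le)(j)=(K-j+1)\Big[j\big(e(j+1)-e(j)\big)-(j-2)\big(e(j)-e(j-1)\big)\Big],
\]
where the second term is absent for $j=2$. Equation \eqref{eq:weights} says that $L\rho=\rho$.

Clearly $Le_0=0$. For $1\le k\le K-1$ we use Pascal's rule and the identities
\[
(j-2)\binom{j-3}{k-1}=(j-1-k)\binom{j-2}{k-1}=k\binom{j-2}{k},\qquad(K-k)\binom{K-1}{k-1}=k\binom{K-1}{k},
\]
in which the leftmost expression is read as $0$ when $j=2$. They give
\begin{align*}
(Le_k)(j)&=(k+1)(K-j+1)\binom{j-2}{k-1}\Big/\binom{K-1}{k}\\
&=(k+1)\Big[(K-k)\binom{j-2}{k-1}-k\binom{j-2}{k}\Big]\Big/\binom{K-1}{k}\\
&=k(k+1)\big(e_{k-1}(j)-e_k(j)\big).
\end{align*}
Therefore
\[
L\rho=\sum_{k=1}^{K-1}\Pi_k(e_{k-1}-e_k)=\sum_{k=0}^{K-2}\gamma_ke_k-\Pi_{K-1}e_{K-1}.
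\]
Since $e_{K-1}(j)=0$ for $j\le K$, the right side equals $\rho_j$ at every $j$ with $2\le j\le K$.\hfill$\blacksquare$

\end{document}
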